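\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\widehat F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}

\title{Optimal inference for state-space Granger causality\\ without regularity conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how accurately the Granger-Geweke causality $F$, conditional or unconditional, can be inferred from $N$ observations of a stationary Gaussian process whose state-space order is at most $m$. Poles and zeros may cancel or lie arbitrarily close to the unit circle, and the innovations covariance may be arbitrarily ill-conditioned. For a fixed number of variables, a prediction-error estimator has error of order $\sqrt{F/N}+m(m+\log N)/N$ uniformly over this class, and for $m\ge2$ neither term can be improved. In particular, $F$ is uniformly consistently estimable if and only if $m=o(\sqrt N)$, although the model has only $O(m)$ parameters. We give a finite-sample approximation to the sampling distribution, a test with guaranteed level and optimal detection rate, confidence intervals valid under both the null and the alternative, and an estimator which adapts to unknown order. Finally, we show that band-limited spectral causality admits no comparable guarantee.
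\end{abstract}

\section{Introduction}

Granger causality (GC), in the form given to it by \citet{Geweke:1982,Geweke:1984}, measures how much the past of one process improves prediction of another. For Gaussian processes it equals twice the transfer entropy \citep{Barnett:2009}. It is usually estimated from finite-order vector autoregressions (VARs), but a subprocess of a finite-order VAR generally has infinite order, which biases the classical estimator \citep{Stokes:2017}. State-space models avoid this defect. They are closed under passage to a subprocess, and they accommodate the filtering, subsampling and measurement noise present in most recordings. They have therefore been advocated as the natural setting for GC \citep{Barnett:2015,Solo:2016}.

The sampling theory is less developed. \citet{GB:2019} showed that, for a fixed finite-order VAR under the null hypothesis, $N$ times the unconditional single-regression estimator has a generalised $\chi^2$ limit. They raised as further problems the state-space and conditional cases, infinite autoregressive order, and the distribution under the alternative, which is needed for confidence bounds.

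A limit theorem at a fixed regular model would answer these questions only in part. State-space models are not regular. If the order is overstated, poles and zeros can cancel anywhere and some parameters are unidentified \citep[cf.][]{Davies:1977}. Narrow-band oscillations put poles near the unit circle, and preprocessing filters put zeros there \citep{Barnett:2011}. The analyst cannot rule out any of this in advance. We therefore ask what can be inferred about GC when \emph{only a bound $m$ on the order is known}. Our answer is that, for a fixed number of variables, $m\ge2$ and $F\le1$, the best achievable error is of order
\begin{equation}\label{eq:rate}
 \sqrt{\frac FN}+\frac{m\log N}{N}+\frac{m^2}{N}.
\end{equation}
The first term is ordinary sampling error. The second is the price of searching for narrow-band influences at unknown frequencies. The third arises because an influence can hide inside a deep spectral notch. No stability margin or condition number appears.

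Earlier work on the estimation of GC includes asymptotic and bootstrap inference through long autoregressions \citep{Dufour:2010}, and $\chi^2$ and normal limits for finite-alphabet chains \citep{Kontoyiannis:2016}. The closest finite-sample result we know is that of \citet{Zheng:2025}, who obtain an error of order $N^{-1/2}\log N$ for the causally conditioned directed information rate of Gaussian sequences. For fixed $m$ and $n$, our bound removes the logarithm, improves to $N^{-1}\log N$ near the null, is uniform over the class, and is matched by a lower bound.

The main tool is a bound on how far a state-space model can overfit. Classical bounds of this kind keep the moving-average zeros away from the unit circle \citep{Hannan:1980}, and regret bounds for learning the Kalman filter have constants which depend on the system \citep{Ghai:2020,Tsiamis:2023}. Guarantees free of such constants are known for \emph{deterministic} signals that obey an unknown linear recurrence and are observed in white noise \citep{Ostrovskii:2024}. In our problem the recurrence is also driven by the noise being fitted. We follow the general plan of combining a small-ball estimate with a martingale inequality \citep{Simchowitz:2018}. The new step is a small-ball estimate that holds for every non-explosive linear filter.

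Section~\ref{sec:prelim} defines the model class and the estimator. Section~\ref{sec:dist} derives the sampling distribution. Section~\ref{sec:inf} treats tests, lower bounds and confidence intervals. Section~\ref{sec:disc} addresses unknown order and the frequency domain, and lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\textit{Notation:} For a square matrix, $|\cdot|$ is the determinant and $\rho(\cdot)$ the spectral radius. We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|\cdot\|_1,\|\cdot\|_\infty$ for the sum and the maximum of the absolute entries of an array. The norm of a polynomial is that of its coefficient vector. Superscript $\R$ marks the reduced model. The constants $\kappa_i$, and those implied by $O(\cdot)$, are universal unless stated otherwise.

\subsection{State-space modelling}\label{sec:ss}

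Let $\cS(m)$ be the class of zero-mean stationary Gaussian processes $U_t\in\reals^n$ which have a representation
\begin{equation}\label{eq:ss}
 \xi_{t+1}=A\xi_t+\nu_t,\qquad U_t=C\xi_t+\nu'_t,\qquad \xi_t\in\reals^m,\quad \rho(A)<1,
\end{equation}
with $(\nu_t,\nu_t')$ iid jointly Gaussian, and whose innovations $\eps_t=U_t-\E[U_t\mid U_{t-1},U_{t-2},\ldots]$ have positive-definite covariance $\Sigma$. The representation need not be minimal. Every stable Gaussian VARMA process with nonsingular innovations belongs to some $\cS(m)$.

Let $W_t$ be $U_t$ or a subprocess of it, and let $C_w$ be the corresponding rows of $C$. Put $\xi^w_t=\E[\xi_t\mid W_{t-1},W_{t-2},\ldots]$. The innovations $\eps^w_t$ of $W_t$ are iid Gaussian. Their covariance $\Sigma^w$ dominates the corresponding block of $\Sigma$, so is positive-definite. Gaussian conditioning gives a matrix $K_w$ with
\begin{equation}\label{eq:innov}
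 \xi^w_{t+1}=A\xi^w_t+K_w\eps^w_t,\qquad W_t=C_w\xi^w_t+\eps^w_t .
\end{equation}
The transfer function of \eqref{eq:innov} has determinant $|I-z(A-K_wC_w)|/|I-zA|$. Since \eqref{eq:innov} is the Wold representation of a full-rank process, this determinant has no zeros in the open unit disc \citep[Chap.~1]{HD:2012}. Hence
\begin{equation}\label{eq:minphase}
 \rho(A-K_wC_w)\le1 .
\end{equation}

\subsection{Granger-Geweke causality}

Partition $U_t$ into a target $X_t$ of dimension $n_x$, a source $Y_t$, and a possibly empty conditioning process $Z_t$; thus $n\ge2$. Let $U^\R_t$ consist of $X_t$ and $Z_t$, and let $\eps^\R_t$ be its innovations, with covariance $\Sigma^\R$. The causality from $Y$ to $X$ conditional on $Z$ is \citep{Geweke:1984}
\begin{equation}
 F=\log\frac{|\Sigma^\R_{xx}|}{|\Sigma_{xx}|}.
\end{equation}
The difference $\eps^\R_{x,t}-\eps_{x,t}$ is a function of the past of $U$, and so is independent of $\eps_{x,t}$. It follows that $\Sigma^\R_{xx}\succeq\Sigma_{xx}$, and that the null hypothesis $F=0$ is equivalent to $\eps^\R_{x,t}=\eps_{x,t}$.

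\subsection{Prediction-error estimation}

Suppose we observe $W_1,\ldots,W_N$, where the first $n_x$ coordinates of $W_t$ are $X_t$. A \emph{predictor of order $m$} is a sequence
\begin{equation}\label{eq:pred}
 \widehat X_t=Hs_t,\qquad s_{t+1}=Bs_t+GW_t,\qquad s_t\in\reals^m,\quad\rho(B)\le1 .
\end{equation}
The matrices $B,G,H$ and the initial state $s_1$ are otherwise free. Define
\begin{equation}
 L_m(W)=\inf_{B,G,H,s_1}\log\Big|\frac1N\sum_{t=1}^N(X_t-\widehat X_t)(X_t-\widehat X_t)^\T\Big| .
\end{equation}
Our estimator is
\begin{equation}
 \hF=L_m(U^\R)-L_m(U),
\end{equation}
with $\hF=0$ if both terms are $-\infty$. It is non-negative, because the two classes of predictors are nested. Unlike the dual-regression VAR estimator, it involves no misspecified fit: by \eqref{eq:innov} and \eqref{eq:minphase}, the optimal predictor from the infinite past of either process has the form \eqref{eq:pred}, with $B=A-K_wC_w$, $G=K_w$ and $s_1=\xi_1^w$.

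Our error bounds are stated in terms of
\begin{equation}
 \Delta=\Delta(m)=nm\,(nm+\log N).
\end{equation}
Note that $e^{-\Delta}\le N^{-2}$.

\section{Finite-sample distribution of the estimator}\label{sec:dist}

The analysis rests on the following bound for white noise. Let $\eta_1,\ldots,\eta_N$ be iid $\mathcal N(0,I_n)$. Let $\cG_r\subset\reals^N$ be the set of all sequences
\begin{equation}\label{eq:G}
 g_t=c^\T\zeta_t,\qquad \zeta_{t+1}=M\zeta_t+J\eta_t,\qquad \zeta_t\in\reals^r,\quad\rho(M)\le1,
\end{equation}
with $M,J,c,\zeta_1$ otherwise arbitrary. For $u\in\reals^n$ put $e^u=(u^\T\eta_t)_{t\le N}$. The largest reduction in the sum of squares that a recurrence of order $r$ can achieve is
\begin{equation}
 \Lambda_r=\sup_{\|u\|=1}\ \sup_{g\in\cG_r}\big(\|e^u\|^2-\|e^u-g\|^2\big).
\end{equation}

\begin{proposition}\label{prop:pivot}
Let $D=(n+2)r$ and $Q=D(D+\log N)$. If $N\ge100$ and $Q\le N/2$, then
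\[
 \Prob(\Lambda_r>400\,Q)\le3e^{-Q}.
\]
\end{proposition}

The proof is in Appendix~\ref{app:pivot}.

\subsection{Reduction to white noise}\label{sec:reduce}

Let $U\in\cS(m)$, and let $W$ be $U$ or $U^\R$. Whiten $\eps^w_t$ by a block-triangular matrix, obtaining a standard normal vector $\eta^w_t$ whose first $n_x$ coordinates are $\eta^w_{x,t}=(\Sigma^w_{xx})^{-1/2}\eps^w_{x,t}$. If necessary, append independent standard normal coordinates so that $\eta^w_t\in\reals^n$. Put
\[
 V^w=\frac1N\sum_{t=1}^N\eta^w_{x,t}\eta_{x,t}^{w\T},\qquad L^\circ(W)=\log|\Sigma^w_{xx}|+\log|V^w| .
\]
This is the value of the criterion at the optimal predictor, so
\begin{equation}\label{eq:upper}
 L_m(W)\le L^\circ(W).
\end{equation}

Now take any predictor \eqref{eq:pred}, of order $m'$. The joint state $\zeta_t=[\xi_t^{w\T}\ s_t^\T]^\T$ satisfies
\[
 \zeta_{t+1}=\begin{bmatrix}A&0\\GC_w&B\end{bmatrix}\zeta_t+\begin{bmatrix}K_w\\G\end{bmatrix}\eps^w_t,
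 \qquad X_t-\widehat X_t=\eps^w_{x,t}-\begin{bmatrix}-C_x&H\end{bmatrix}\zeta_t .
\]
The transition matrix has spectral radius at most $1$. After multiplication by $(\Sigma^w_{xx})^{-1/2}$, the residuals are therefore those of a predictor of order $m+m'$ applied to the white noise $\eta^w$. Hence
\begin{equation}\label{eq:dominate}
 L_{m'}(W)\ge\log|\Sigma^w_{xx}|+L_{m+m'}(\eta^w).
\end{equation}
The law of the last term does not depend on the parameters of the process.

Every linear combination of the outputs of an order-$r$ predictor applied to $\eta^w$ belongs to $\cG_r$. Its residual moment matrix thus dominates $V^w-(\Lambda_r/N)I$. If $V^w\succeq\frac34I$ and $\Lambda_r\le N/4$, taking logarithms of eigenvalues gives
\begin{equation}\label{eq:lower}
 L_r(\eta^w)\ge\log|V^w|-2n_x\Lambda_r/N .
\end{equation}

Take $m'=m$ and $r=2m$, so that $\Delta\le Q\le16\Delta$ in Proposition~\ref{prop:pivot}. Suppose $\Delta\le\kappa_0N$, with $\kappa_0$ sufficiently small. The standard bound on the singular values of a Gaussian matrix \citep{Davidson:2001} gives $\|V^w-I\|=O(\sqrt{\Delta/N})\le\frac14$ with probability at least $1-2e^{-\Delta}$. On that event $\log|V^w|=\tr(V^w-I)+O(n_x\Delta/N)$. Combining this with \eqref{eq:upper}--\eqref{eq:lower} and Proposition~\ref{prop:pivot}, we find that with probability at least $1-5e^{-\Delta}$,
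\begin{equation}\label{eq:entropy}
 L_m(W)=\log|\Sigma^w_{xx}|+\frac1N\sum_{t=1}^N\big(\|\eta^w_{x,t}\|^2-n_x\big)+O\Big(\frac{n_x\Delta}N\Big).
\end{equation}
Write $\eta_{x,t}$ and $\eta^\R_{x,t}$ for the full and reduced versions of $\eta^w_{x,t}$. By subtraction, with probability at least $1-10e^{-\Delta}$,
\begin{equation}\label{eq:expansion}
 N(\hF-F)=S+O(n_x\Delta),\qquad S=\sum_{t=1}^N\big(\|\eta^\R_{x,t}\|^2-\|\eta_{x,t}\|^2\big).
\end{equation}

\subsection{The leading term}

The stacked vectors $(\eta^\R_{x,t})_{t\le N}$ and $(\eta_{x,t})_{t\le N}$ are jointly Gaussian, and each is standard normal in $\reals^{Nn_x}$. Let $\varrho_j$ be the singular values of their cross-covariance. Rotating each vector separately makes $S$ a sum of independent terms $a_j^2-b_j^2$, where $a_j,b_j$ are standard normal with correlation $\varrho_j$. The quadratic form $a_j^2-b_j^2$ has eigenvalues $\pm\lambda_j$, where $\lambda_j=(1-\varrho_j^2)^{1/2}$. Thus $S$ is generalised $\chi^2$:
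\begin{equation}\label{eq:genchi}
 S\sim\sum_{j=1}^{Nn_x}\lambda_j(\chi_j-\chi_j'),\qquad \chi_j,\chi_j'\text{ iid}\sim\chi^2(1),\quad0\le\lambda_j\le1 .
\end{equation}
Let $\Xi_h=\E[\eta^\R_{x,t}\eta_{x,t-h}^\T]$, which vanishes for $h<0$, and define
\begin{equation}
 v=4\Big(n_x-\sum_{h\ge0}\|\Xi_h\|_F^2\Big).
\end{equation}
Since $\sum_j\varrho_j^2=\sum_{h\ge0}(N-h)_+\|\Xi_h\|_F^2$, we have
\begin{equation}\label{eq:varS}
 \var S=4\sum_j\lambda_j^2=Nv+4\sum_{h\ge1}\min(h,N)\|\Xi_h\|_F^2 .
\end{equation}

We need two bounds on this variance. First, $\Xi_0=(\Sigma^\R_{xx})^{-1/2}\Sigma_{xx}^{1/2}$. If $e^{f_i}$ are the eigenvalues of $\Sigma_{xx}^{-1}\Sigma^\R_{xx}$, then $f_i\ge0$, $\sum_if_i=F$ and $\|\Xi_0\|_F^2=\sum_ie^{-f_i}$. Keeping only $h=0$ in $\sum_j\varrho_j^2$ gives
\begin{equation}\label{eq:varF}
 \var S\le4N\sum_i(1-e^{-f_i})\le4N\min(F,n_x).
\end{equation}

Second, let $\delta_t\in\reals^m$ be the full state estimate minus the reduced one. By \eqref{eq:innov}, both $\eps^\R_t$ and $\delta_{t+1}$ are linear functions of $(\delta_t,\eps_t)$. So $\eta^\R_{x,t+i}$, for $i\ge0$, is a linear function of $\delta_t$ and $\eps_t,\ldots,\eps_{t+i}$. The block Hankel matrix
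\[
 (\Xi_{i+j})_{i\ge0,\,j\ge1}=\big(\E[\eta^\R_{x,t+i}\eta_{x,t-j}^\T]\big)_{i\ge0,\,j\ge1}
\]
therefore has rank at most $m$. As the cross-covariance of two orthonormal families, it has norm at most $1$. Its squared Frobenius norm is then at most $m$, that is,
\begin{equation}\label{eq:hankel}
 \sum_{h\ge1}h\|\Xi_h\|_F^2\le m .
\end{equation}
This inequality takes the place of a mixing assumption.

By \eqref{eq:genchi}, for $|s|<\frac12$,
\[
 \log\E e^{sS}=-\frac12\sum_j\log(1-4s^2\lambda_j^2)\le\frac{s^2\var S}{2(1-2|s|)} .
\]
Hence $\Prob\big(|S|>\sqrt{2y\var S}+2y\big)\le2e^{-y}$ for all $y>0$ \citep[Sec.~2.4]{BLM:2013}.

Since $\lambda_j^3\le\lambda_j^2$, the Berry-Esseen theorem puts $S/\sqrt{\var S}$ within Kolmogorov distance $O((\var S)^{-1/2})$ of the standard normal law. By \eqref{eq:varS} and \eqref{eq:hankel}, replacing $\var S$ by $Nv$ adds $O(m/(Nv))$ to this distance. The remainder in \eqref{eq:expansion} adds $O(n_x\Delta/\sqrt{Nv})+10e^{-\Delta}$. When $Nv\ge1$ all these terms are $O(n_x\Delta/\sqrt{Nv})$, because $v\le4n_x$; when $Nv<1$ that bound is trivial. We have proved our first main result.

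\begin{theorem}\label{thm:main}
There are universal constants $\kappa_0,\kappa_1>0$ such that the following hold whenever $\Delta\le\kappa_0N$, for every $U\in\cS(m)$.
\begin{enumerate}
\item[(a)] With probability at least $1-10e^{-\Delta}$, we have $|N(\hF-F)-S|\le\kappa_1n_x\Delta$. Here $S$ has the generalised $\chi^2$ distribution \eqref{eq:genchi}, and $Nv\le\var S\le Nv+4m$.
\item[(b)] For every $y>0$, with probability at least $1-2e^{-y}-10e^{-\Delta}$,
\begin{equation}\label{eq:main}
 |\hF-F|\le\sqrt{\frac{8y\min(F,n_x)}N}+\frac{2y+\kappa_1n_x\Delta}N .
\end{equation}
\item[(c)] If $v>0$, the Kolmogorov distance between the law of $\sqrt{N/v}\,(\hF-F)$ and $\mathcal N(0,1)$ is at most $\kappa_1n_x\Delta/\sqrt{Nv}$. \hfill$\blacksquare$
\end{enumerate}
\end{theorem}

For a scalar target, $|\sum_h\Xi_he^{-ih\omega}|^2$ is the share of the spectrum of $\eps^\R_x$ attributable to $\eps_x$. By Geweke's definition this share is $e^{-f(\omega)}$, where $f$ is the conditional spectral causality. Parseval's identity then gives
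\begin{equation}
 v=\frac2\pi\int_0^{2\pi}\big(1-e^{-f(\omega)}\big)\,d\omega ,
\end{equation}
so that the spectral measure determines the sampling variance of the time-domain estimator.

\subsection{Worked example: a one-step influence}\label{sec:example}

Let $X_t=aY_{t-1}+\eps_{x,t}$, where $Y_t$ and $\eps_{x,t}$ are independent standard white noises. This process is in $\cS(1)$, with $F=\log(1+a^2)$. Only $\Xi_0$ is non-zero, and $v=4a^2/(1+a^2)$.

The example shows that the first term of \eqref{eq:main} is needed. Given $f\in[1/N,1]$, choose $a>0$ with $F=f$, so that $a\ge\sqrt f\ge N^{-1/2}$. Compare it with $a'=a-\frac12N^{-1/2}$. Even if $Y_0$ is revealed, the Kullback-Leibler divergence between the two sample laws is $N(a-a')^2/2=1/8$. By Pinsker's inequality their total variation distance is at most $1/4$. The two causalities differ by at least $(a^2-a'^2)/(1+a^2)\ge\sqrt{f/N}/(2e)$. So every estimator errs by at least $\sqrt{f/N}/(4e)$, with probability at least $3/8$, under one of the two models.

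\section{Statistical inference}\label{sec:inf}

\subsection{Type I error rate}

The reduction \eqref{eq:dominate} gives a test whose critical value involves no unknown parameters or constants. It is a bounds test in the sense of \citet{Dufour:2006}. For $n$-dimensional standard white noise $\eta$, let
\[
 T=\log\Big|\frac1N\sum_{t=1}^N\eta_{x,t}\eta_{x,t}^\T\Big|-L_{2m}(\eta),
\]
and let $q_\alpha$ be the upper $\alpha$-quantile of $T$. It depends only on $(N,n,n_x,m)$, and may be simulated by running the fitting procedure at order $2m$ on white noise.

\begin{corollary}\label{cor:test}
The test which rejects when $\hF>q_\alpha$ has Type I error probability at most $\alpha$ for every $U\in\cS(m)$ with $F=0$. If $\Delta\le\kappa_0N$ and $\alpha\ge5e^{-\Delta}$, its power is at least $1-12e^{-\Delta}$ whenever $F\ge\kappa_2n_x\Delta/N$.
\end{corollary}

\begin{proof}
Under the null, $\eps^\R_{x,t}=\eps_{x,t}$, so $L^\circ(U^\R)=L^\circ(U)$. Apply \eqref{eq:upper} to $U^\R$ and \eqref{eq:dominate} to $U$. This gives $\hF\le T$, with $T$ computed from the whitened innovations of $U$, and the first claim follows.

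By \eqref{eq:lower} and Proposition~\ref{prop:pivot}, $q_\alpha=O(n_x\Delta/N)$. Taking $y=\Delta$ in \eqref{eq:main} gives $\hF\ge F/2-O(n_x\Delta/N)$ with probability at least $1-12e^{-\Delta}$. This exceeds $q_\alpha$ if $\kappa_2$ is large enough.
\end{proof}

\subsection{Type II error rate and optimality}

For a VAR of fixed order, causality of size $1/N$ lies on the boundary of detectability. The next theorem shows that in the state-space class no test can improve on the larger threshold of Corollary~\ref{cor:test}.

\begin{theorem}\label{thm:lower}
There are a universal constant $\kappa_3>0$ and a sequence $\epsilon_N\to0$ with the following property. For all large $N$ and all $2\le m\le N$, the class $\cS(m)$ contains a bivariate process with $F=0$, and a finite family of bivariate processes each satisfying
\[
 \kappa_3\,\frac{m(m+\log N)}N\le F\le\frac{m(m+\log N)}N ,
\]
such that the law of $U_1,\ldots,U_N$ under the first process is within total variation distance $\epsilon_N$ of its average law over the family. All these processes are stable and strictly invertible.
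\end{theorem}

The proof is in Appendix~\ref{app:lower}. It follows that any level-$\alpha$ test has power at most $\alpha+\epsilon_N$ against some member of the family. Likewise, any estimator errs by at least $\kappa_3m(m+\log N)/(2N)$, with probability at least $(1-\epsilon_N)/2$, under one of these processes. Appending independent white-noise coordinates changes neither $F$ nor the order, so both conclusions hold for every partition of the variables.

Let $\mathcal R(m,f,N)$ be the infimum of those $b$ for which some estimator has error at most $b$, with probability at least $3/4$, for every $U\in\cS(m)$ with $F\le f$. Theorem~\ref{thm:main}(b), Theorem~\ref{thm:lower} and Section~\ref{sec:example} together give the rate \eqref{eq:rate}.

\begin{corollary}\label{cor:minimax}
Fix $n$. For $N$ large, $m\ge2$, $\Delta\le\kappa_0N$ and $m(m+\log N)/N\le f\le1$,
\[
 \mathcal R(m,f,N)\asymp\sqrt{\frac fN}+\frac{m(m+\log N)}N ,
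\]
with constants depending only on $n$. An estimator of $F$ which is uniformly consistent over $\cS(m_N)$ exists if and only if $m_N=o(\sqrt N)$. \hfill$\blacksquare$
\end{corollary}

For the necessity in the last statement, apply Theorem~\ref{thm:lower} at order $\min(m_N,\lfloor\sqrt N\rfloor)$ along a subsequence on which $m_N^2/N$ stays away from zero. The corollary concerns all estimators, including the single-regression state-space estimator. In particular, no estimator has error $O(1/N)$ uniformly over the null and its neighbouring alternatives, even for $m=2$.

\subsection{Confidence intervals}

Let $y=\log(4/\alpha)$, and collect all $f\ge0$ for which \eqref{eq:main} holds with $f$ in place of $F$. If $\Delta\le\kappa_0N$ and $N^2\ge20/\alpha$, the smallest interval containing this set covers $F$ with probability at least $1-\alpha$, for every $U\in\cS(m)$. When \eqref{eq:main} holds, the interval has length $O\big(\sqrt{y\min(F,n_x)/N}+(y+n_x\Delta)/N\big)$. It is thus valid at, near and away from the null, and its length has the order of Corollary~\ref{cor:minimax}.

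This interval is conservative. Away from the null, the batching device of \citet{Ibragimov:2010} gives an asymptotically exact one. Fix $b\ge2$, split the data into $b$ consecutive batches of length $N'=\lfloor N/b\rfloor$, and compute the estimator on each. Let $\bar F$ and $\hat\sigma$ be the sample mean and standard deviation of the estimates $\hF_1,\ldots,\hF_b$.

\begin{corollary}\label{cor:student}
Let $n_x$ be fixed. Along any sequence of processes in $\cS(m_N)$ with $Nv/\Delta^2\to\infty$, the statistic $\sqrt b\,(\bar F-F)/\hat\sigma$ converges in distribution to Student's $t$ with $b-1$ degrees of freedom.
\end{corollary}

\begin{proof}
Since $v\le4n_x$, we have $\Delta=o(\sqrt N)$, and Theorem~\ref{thm:main} applies to each batch. Thus $N'(\hF_i-F)=S_i+o_P(\sqrt{N'v})$, where $S_i$ is the sum in \eqref{eq:expansion} over batch $i$, and $\var S_i=N'v+O(m)$. For $i<j$, the covariance of $S_i$ and $S_j$ is $-2\sum\|\Xi_{t-s}\|_F^2$, summed over $s$ in batch $i$ and $t$ in batch $j$. By \eqref{eq:hankel} its modulus is at most $2m=o(N'v)$.

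A fixed non-zero combination $\sum_ia_iS_i$ is a centred Gaussian quadratic form. Its eigenvalues are bounded by $2\max_i|a_i|$ and its variance diverges, so it is asymptotically normal. By the Cram\'er-Wold theorem, $(S_1,\ldots,S_b)/\sqrt{N'v}$ converges to $\mathcal N(0,I_b)$, and the result follows.
\end{proof}

\section{Discussion}\label{sec:disc}

\subsection{Unknown model order}

Point estimation does not require $m$ to be known. Let $m_{\max}$ be the largest order with $\Delta(m_{\max})\le\kappa_0N$. Put $\kappa_4=12800$ and
\[
 L^*(W)=\min_{1\le m'\le m_{\max}}\Big\{L_{m'}(W)+\kappa_4\frac{n_x\Delta(m')}N\Big\},\qquad \hF^*=L^*(U^\R)-L^*(U).
\]

\begin{corollary}
For every $m\le m_{\max}$ and $U\in\cS(m)$, Theorem~\ref{thm:main} holds for $\hF^*$, with $\Delta=\Delta(m)$ and a larger universal constant $\kappa_1$.
\end{corollary}

\begin{proof}
For $r=m+m'$ we have $\Delta(m)+\Delta(m')\le Q\le16\max\{\Delta(m),\Delta(m')\}$. Also $\sum_{m'\ge1}e^{-\Delta(m')}\le1$. So with probability at least $1-3e^{-\Delta(m)}$, Proposition~\ref{prop:pivot} gives $\Lambda_{m+m'}\le6400\max\{\Delta(m),\Delta(m')\}$ for all $m'\le m_{\max}$ at once. If also $V^w\succeq\frac34I$, then \eqref{eq:dominate} and \eqref{eq:lower} give $L^*(W)\ge L^\circ(W)-\kappa_4n_x\Delta(m)/N$. Taking $m'=m$ and using \eqref{eq:upper} gives $L^*(W)\le L^\circ(W)+\kappa_4n_x\Delta(m)/N$. So \eqref{eq:entropy} holds for $L^*$, and the rest of the proof is unchanged.
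\end{proof}

Upper confidence bounds do require a bound on the order. By Theorem~\ref{thm:lower} with $m=N$, a process with $F=0$ can be indistinguishable from processes with $F$ of order $N$.

\subsection{The frequency domain}

It is natural to ask for the same guarantee for band-limited causality, the average of $f(\omega)$ over a band $\cF$ \citep{Barnett:2011}. This is impossible, even for well-conditioned autoregressions of known order.

\begin{proposition}\label{prop:spectral}
Fix $p\ge2$ and a band $\cF$ containing a neighbourhood of $\omega=0$ modulo $2\pi$. There are a stable bivariate VAR($p$) model and a constant $c>0$ with the following property. For all large $N$, every estimator of the band-limited causality errs by at least $cN^{-1/(2p)}$, with probability at least $3/8$, either at this model or at a VAR($p$) model whose coefficients differ from it by at most $N^{-1/2}$.
\end{proposition}

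The proof is in Appendix~\ref{app:spectral}. The model lies on the boundary of the root condition under which $f(\omega)$ averages to $F$ \citep{Geweke:1982}. At that model the band-limited measure is not Lipschitz in the coefficients, so the delta method fails for it, whereas Theorem~\ref{thm:main} continues to hold for $F$.

\subsection{Concluding remarks}

A bound on the state dimension is enough for inference on time-domain GC, and \eqref{eq:rate} gives the attainable accuracy. The expansion \eqref{eq:entropy} may also be useful elsewhere. Taking the whole process as the target, it gives an estimator of the entropy rate of any process in $\cS(m)$, with a similar uniform guarantee.

Several questions remain open. We assume Gaussianity, which makes the reduced innovations independent. Computing $L_m$ is a non-convex problem. The proof of Theorem~\ref{thm:main} tolerates an optimisation error of order $n_x\Delta/N$, but we give no polynomial-time algorithm that achieves it. Our constants are crude, and we have not studied the procedures numerically. We do not claim optimality in the dependence on $n$, or for $m=1$. Finally, we do not know whether the single-regression state-space estimator attains the rate \eqref{eq:rate}.

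\appendix
\bigskip
\noindent\textbf{\Large Appendices}

\section{Proof of Proposition~\ref{prop:pivot}}\label{app:pivot}

The hypotheses imply $N\ge8D$. Let $\cE_r$ be the set of arrays $\phi=(\phi^j_h)$, $0\le j\le n$, $1\le h\le N$, of the form
\[
 \phi^j_h=c^\T M^{h-1}d_j,\qquad c,d_0,\ldots,d_n\in\reals^r,\quad\rho(M)\le1 .
\]
Solving \eqref{eq:G} shows that $\cG_r=\{g(\phi):\phi\in\cE_r\}$, where $g$ is the linear map
\[
 g_t(\phi)=\phi^0_t+\sum_{j=1}^n\sum_{h=1}^{t-1}\phi^j_h\,\eta_{j,t-h}.
\]
Both sets are closed under multiplication by scalars. The map from $(M,c,d_j)$ to $\phi$ can be very badly conditioned, so we cover $\cE_r$ by counting sign patterns instead of discretising its parameters.

\begin{lemma}\label{lem:cover}
Let $0<\epsilon\le R$. Every subset of $\{\phi\in\cE_r:\|\phi\|_\infty\le R\}$ contains an $\epsilon$-net for itself, in the norm $\|\cdot\|_\infty$, with at most $(N^3R/\epsilon)^D$ points.
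\end{lemma}

\begin{proof}
The $\phi^j_h$ are the Taylor coefficients of $zc^\T(I-zM)^{-1}d_j=b_j(z)/a(z)$. Here $a(z)=|I-zM|$ and $b_j$ have degree at most $r$, with $a(0)=1$ and $b_j(0)=0$. Expanding $1/a=\sum_i(1-a)^i$ shows that each $\phi^j_h$ is a polynomial of degree at most $N$ in the $D$ free coefficients of $a,b_0,\ldots,b_n$.

Consider the polynomials $\phi^j_h-i\epsilon$, for integers $|i|\le R/\epsilon$. Their number $s$ satisfies $D\le s\le3(n+1)NR/\epsilon$. We use the theorem of \citet{Warren:1968}, in the form given by \citet{Goldberg:1995}: $s\ge D$ real polynomials of degree at most $N$ in $D$ variables realise at most $(8eNs/D)^D$ sign vectors in $\{-,0,+\}^s$. Here $8eNs/D\le66N^2R/\epsilon\le N^3R/\epsilon$. Two arrays in the subset with the same sign vector differ by at most $\epsilon$ in each entry. Choose one array for each sign vector that occurs.
\end{proof}

The next lemma is the small-ball estimate. It compares $k$ widely spaced shifts of an impulse response. The wide spacing makes the loss exponential in $k$ and independent of $N$.

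\begin{lemma}\label{lem:small}
Let $r\le k\le N/2$, $\phi\in\cE_r$ and $1\le j\le n$, with $\phi^j\ne0$. For every $\tau>0$,
\[
 \Prob\big(\|g(\phi)\|\le\tau\big)\le\big(2^{8k}\tau/\|\phi^j\|_\infty\big)^k .
\]
\end{lemma}

\begin{proof}
Write $\psi_h=c^\T M^{h-1}d_j$ for $h\ge1$, and $\psi_h=0$ for $h\le0$. Put $\ell=\lfloor N/(2k)\rfloor$, so that $N/\ell\le4k$. The maximum of $|\psi_h|$ over $h\le N$ is attained at some $h=q+i_*\ell$, with $1\le q\le\ell$ and $0\le i_*\le4k$. The subsequence through this point has generating function
\[
 \sum_{i\ge0}\psi_{q+i\ell}z^i=c^\T(I-zM^\ell)^{-1}M^{q-1}d_j=\frac{P(z)}{a_\ell(z)},\qquad a_\ell(z)=|I-zM^\ell|,\quad\deg P\le r-1 .
\]
The eigenvalues of $M^\ell$ lie in the closed unit disc. Hence $\|a_\ell\|_1\le2^r$, and the $i$th Taylor coefficient of $1/a_\ell$ has modulus at most $\binom{i+r-1}{r-1}\le2^{i+r}$. It follows that
\begin{equation}\label{eq:Plarge}
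 \|\phi^j\|_\infty=|\psi_{q+i_*\ell}|\le2^{4k+r}\|P\|_1 .
\end{equation}

Condition on all the noise variables except $w_i=\eta_{j,1+i\ell}$, $0\le i<k$. Then $g(\phi)$ is a fixed vector plus $\Theta w$, where $(\Theta w)_t=\sum_iw_i\psi_{t-1-i\ell}$. Put $w(z)=\sum_iw_iz^i$. The entries of $\Theta w$ at the times $1+q+i\ell$, $0\le i\le k+r-2$, are the first $k+r-1$ Taylor coefficients of $w(z)P(z)/a_\ell(z)$. All these times are at most $2k\ell\le N$. Multiplying by $a_\ell$ and truncating recovers the whole polynomial $wP$, whose degree is at most $k+r-2$. Therefore
\[
 \|wP\|\le2^r\|\Theta w\| .
\]
The Mahler measure $\mathcal M(p)=\exp\big(\frac1{2\pi}\int_0^{2\pi}\log|p(e^{i\omega})|\,d\omega\big)$ is multiplicative, and satisfies $2^{-\deg p}\|p\|_1\le\mathcal M(p)\le\|p\|$ \citep{Mahler:1960}. Thus $\|wP\|\ge2^{-k-r}\|w\|\,\|P\|_1$. With \eqref{eq:Plarge}, this gives, for all $w\in\reals^k$,
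\[
 \|\Theta w\|\ge2^{-5k-3r}\|\phi^j\|_\infty\|w\|\ge2^{-8k}\|\phi^j\|_\infty\|w\| .
\]
The set of $w$ for which $\|g(\phi)\|\le\tau$ therefore has diameter at most $2\cdot2^{8k}\tau/\|\phi^j\|_\infty$, and lies in a cube of that side. The standard normal density is less than $\frac12$, and the bound follows.
\end{proof}

\paragraph{Step 1: an upper bound on $\|g(\phi)\|$.}
Let $\mathcal A$ be the event $\sum_t\|\eta_t\|^2\le4nN$. By the Chernoff bound, its complement has probability at most $e^{-nN/2}\le e^{-Q}$. On $\mathcal A$ we have $\sum_{j,t}|\eta_{j,t}|\le2nN$. So for every array $\phi$, whether or not it is in $\cE_r$,
\begin{equation}\label{eq:lip}
 \|g(\phi)\|\le3nN^{3/2}\|\phi\|_\infty\le N^3\|\phi\|_\infty .
\end{equation}

\paragraph{Step 2: a lower bound on $\|g(\phi)\|$.}
We show that on $\mathcal A$, outside a further event of probability at most $e^{-Q}$,
\begin{equation}\label{eq:isom}
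 \|g(\phi)\|\ge\frac{2^{-64D}}{16N^{12}}\,\|\phi\|_\infty\qquad\text{for all }\phi\in\cE_r .
\end{equation}
By homogeneity, take $\|\phi\|_\infty=1$. If $\max_{j\ge1}\|\phi^j\|_\infty<1/(2N^3)$, then $\|\phi^0\|_\infty=1$, and \eqref{eq:lip} applied to the other rows gives $\|g(\phi)\|\ge\frac12$.

Let $\mathcal K$ be the set of remaining arrays with $\|\phi\|_\infty=1$. Put
\[
 k=4D,\qquad \sigma=\frac{2^{-8k}}{2N^3},\qquad\theta=\frac\sigma{2N^6},\qquad\tau=\sigma\theta .
\]
By Lemma~\ref{lem:small}, each $\phi\in\mathcal K$ has $\Prob(\|g(\phi)\|\le\tau)\le\theta^{4D}$. By Lemma~\ref{lem:cover}, $\mathcal K$ has a $\tau/(2N^3)$-net with at most $(2N^6/\tau)^D=\theta^{-2D}$ points. Except with probability $\theta^{2D}\le e^{-Q}$, every net point therefore has $\|g(\phi)\|>\tau$. By \eqref{eq:lip}, $\|g(\phi)\|\ge\tau/2$ throughout $\mathcal K$. Since $\tau/2=2^{-64D}/(16N^{12})$, this proves \eqref{eq:isom}.

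\paragraph{Step 3: the union bound.}
Let
\[
 \Gamma(\phi,u)=\|e^u\|^2-\|e^u-g(\phi)\|^2=2\langle g(\phi),e^u\rangle-\|g(\phi)\|^2 .
\]
Optimising over the scale of $\phi$ shows that $\sup_\phi\Gamma(\phi,u)$ is the supremum of $\langle g,e^u\rangle^2/\|g\|^2$ over non-zero $g\in\cG_r$. Its square root is thus a seminorm in $u$. Take a $\frac12$-net $\mathcal U$ of the unit sphere with at most $5^n\le e^Q$ points. Then
\[
 \Lambda_r\le4\max_{u\in\mathcal U}\sup_{\phi\in\cE_r}\Gamma(\phi,u).
\]

Work on the event where \eqref{eq:lip} and \eqref{eq:isom} hold, and suppose $\Gamma(\phi,u)>0$. Then $\|e^u-g(\phi)\|\le\|e^u\|\le2N$, so $\|g(\phi)\|\le4N$. By \eqref{eq:isom}, $\|\phi\|_\infty\le R=64\cdot2^{64D}N^{13}$. Lemma~\ref{lem:cover} gives a deterministic $N^{-5}$-net of this ball in $\cE_r$, with at most $(N^8R)^D\le(2^{64D}N^{22})^D\le e^{45Q}$ points. If $\phi'$ is a net point within $N^{-5}$ of $\phi$, then $\|g(\phi)-g(\phi')\|\le N^{-2}$ by \eqref{eq:lip}. Hence $\Gamma(\phi,u)\le\Gamma(\phi',u)+1$.

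For fixed $\phi'$ and unit $u$, the variable $g_t(\phi')$ is a function of $\eta_1,\ldots,\eta_{t-1}$. Successive conditioning gives $\E\exp\{\Gamma(\phi',u)/2\}=1$, so $\Prob(\Gamma(\phi',u)>94Q)\le e^{-47Q}$. A union bound over the two nets costs a factor $e^{46Q}$. Altogether, $\Lambda_r\le4(94Q+1)\le400Q$ with probability at least $1-3e^{-Q}$. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

Throughout, $Y_t$ and $\eps_{x,t}$ are independent standard white noises. We reveal the whole past of $Y$ to the observer, which can only increase the total variation distance.

\paragraph{The case $m\ge\log N$: a hidden notch.}
Put $\gamma=m/(2e^2N)$ and $\varrho=1-\gamma/(2e)$. With $\mathsf L$ the lag operator, let
\[
 X_t=(1-\varrho\mathsf L)^m\eps_{x,t}+\beta Y_{t-1}.
\]
Take $\beta=0$ under the null and $\beta=\gamma^m$ under the single alternative. The process is an invertible moving average with innovations $(\eps_{x,t},Y_t)$. It lies in $\cS(m)$: as state, take the forecasts of $X_t,\ldots,X_{t+m-1}$ from the past. By the Kolmogorov-Szeg\H{o} formula, under the alternative
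\[
 F=\frac1{2\pi}\int_{-\pi}^{\pi}\log\Big(1+\frac{\gamma^{2m}}{|1-\varrho e^{i\omega}|^{2m}}\Big)d\omega .
\]
For $|\omega|\le\gamma/(2e)$ we have $|1-\varrho e^{i\omega}|\le\gamma/e$, so the integrand is at least $2m$ there. On $[-\pi,\pi]$ we have $|1-\varrho e^{i\omega}|\ge|\omega|/2$, so the integrand is at most $m\log(1+4\gamma^2/\omega^2)$. Integration gives
\[
 \frac{m^2}{2\pi e^3N}\le F\le2m\gamma=\frac{m^2}{e^2N}.
\]
These are the required bounds, since $m^2\ge\frac12m(m+\log N)$.

Given $Y$, the vector $(X_1,\ldots,X_N)$ is Gaussian with mean $\beta(Y_0,\ldots,Y_{N-1})$. Its covariance $\Omega$ is the same under both hypotheses. We have $\Omega\succeq\mathsf M\mathsf M^\T$, where $\mathsf M$ is the $N\times N$ lower-triangular Toeplitz matrix of $(1-\varrho z)^m$. Also
\[
 \|\mathsf M^{-1}\|\le\sum_{h=0}^{N-1}\binom{h+m-1}{m-1}=\binom{N+m-1}m\le\Big(\frac{2eN}m\Big)^m .
\]
The Kullback-Leibler divergence is therefore
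\[
 \tfrac12\beta^2\tr\Omega^{-1}\le\tfrac12N\Big(\frac{2eN\gamma}m\Big)^{2m}=\tfrac12Ne^{-2m}\le\frac1{2N},
\]
and Pinsker's inequality completes this case.

\paragraph{The case $2\le m<\log N$: resonances at unknown frequencies.}
We use the second-moment method for mixtures \citep{Ingster:2003}. All error terms below are uniform in $m$. Put
\[
 k=\lfloor m/2\rfloor,\qquad J=\lfloor N^{1/4}/k\rfloor,\qquad\varrho=1-N^{-1/2},\qquad\omega_i=\tfrac\pi4+iN^{-1/4}\quad(1\le i\le kJ),
\]
and define the impulse responses
\[
 \psi^i_h=\sqrt{2(1-\varrho^2)}\,\varrho^{h-1}\cos\big(\omega_i(h-1)\big),\qquad h\ge1 .
\]
Summing geometric series gives $\|\psi^i\|_1\le2N^{1/4}$ and $\langle\psi^i,\psi^j\rangle=\mathbf 1_{i=j}+O(N^{-1/4})$.

Split the indices into $k$ groups of size $J$, and let $\mathcal I$ consist of one index from each group. Let $\tau^2=(\log N)/(8N)$ and $\phi^{\mathcal I}=\tau\sum_{i\in\mathcal I}\psi^i$. The null is $X_t=\eps_{x,t}$, and the alternatives are
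\[
 X_t=\eps_{x,t}+\sum_{h\ge1}\phi^{\mathcal I}_hY_{t-h}.
\]
Each is stable and invertible, of order $2k\le m$, with innovations $(\eps_{x,t},Y_t)$. We have
\[
 \|\phi^{\mathcal I}\|_1\le\vartheta:=2k\tau N^{1/4}=O\big(N^{-1/4}\log^{3/2}N\big),\qquad
 N\langle\phi^{\mathcal I},\phi^{\mathcal I'}\rangle=\frac{\log N}8\,\#(\mathcal I\cap\mathcal I')+o(1).
\]
Consequently
\[
 F=\frac1{2\pi}\int_{-\pi}^\pi\log\Big(1+\Big|\sum_h\phi^{\mathcal I}_he^{-ih\omega}\Big|^2\Big)d\omega=(1+o(1))\frac{k\log N}{8N},
\]
which satisfies the required bounds, since $m/3\le k\le m/2$ and $m<\log N$.

Given $Y$, the data vector $(X_1,\ldots,X_N)$ is $\mathcal N(\mathsf M_{\mathcal I}Y,I)$. Here $\mathsf M_{\mathcal I}$ is convolution with $\phi^{\mathcal I}$, restricted to $N$ outputs, so $\|\mathsf M_{\mathcal I}\|\le\vartheta$ and $\|\mathsf M_{\mathcal I}\|_F^2=N\|\phi^{\mathcal I}\|^2$. Under the null, the second moment of the likelihood ratio of the uniform mixture is $\E\exp\langle\mathsf M_{\mathcal I}Y,\mathsf M_{\mathcal I'}Y\rangle$, with $\mathcal I,\mathcal I'$ independent and uniform.

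For a symmetric finite-rank operator $\mathsf P$ with $\|\mathsf P\|\le\frac14$, we have $\log\E\exp(Y^\T\mathsf PY)\le\tr\mathsf P+2\|\mathsf P\|_F^2$. Apply this to the symmetric part of $\mathsf M_{\mathcal I}^\T\mathsf M_{\mathcal I'}$. Its norm is at most $\vartheta^2$, its trace is $N\langle\phi^{\mathcal I},\phi^{\mathcal I'}\rangle$, and its squared Frobenius norm is at most $\vartheta^2N\|\phi^{\mathcal I'}\|^2=o(1)$. The second moment is therefore at most
\[
 (1+o(1))\,\E N^{\#(\mathcal I\cap\mathcal I')/8}\le(1+o(1))\Big(1+\frac{N^{1/8}}J\Big)^k=1+o(1).
\]
By the Cauchy-Schwarz inequality, the total variation distance tends to zero. \hfill$\blacksquare$

\section{Proof of Proposition~\ref{prop:spectral}}\label{app:spectral}

In this appendix, constants may depend on $p$ and $\cF$. Define the polynomial $q$, of degree $p-1$, by $(1+pz)(1-z)^p=1+z^2q(z)$. Consider the VAR($p$) model $\Phi_\delta(\mathsf L)U_t=\eps_t$ with $\Sigma=I$ and
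\[
 \Phi_\delta(z)=\begin{bmatrix}1+pz&-z\\-zq(z)&a_\delta(z)\end{bmatrix},\qquad a_\delta(z)=(1-z)^p-\delta z^p .
\]
Its determinant is $1-\delta(1+pz)z^p$, so it is stable for $0\le\delta<1/(p+1)$. For small $\delta$, the spectral density matrix is uniformly positive-definite and within a factor $1\pm O(\delta)$ of that for $\delta=0$. The same is then true of the covariance matrix of $U_1,\ldots,U_N$, so the Kullback-Leibler divergence between the two sample laws is $O(N\delta^2)$. Take $\delta$ to be a small constant multiple of $N^{-1/2}$, so that the total variation distance is at most $1/4$.

Inverting $\Phi_\delta$ shows that the spectral causality is
\[
 f_\delta(\omega)=\log\big(1+|a_\delta(e^{-i\omega})|^2\big)-\log|a_\delta(e^{-i\omega})|^2 .
\]
The first term is uniformly Lipschitz in $\delta$. For small $\delta$, so is the second outside $\cF$. Now
\[
 a_\delta(z)=\prod_{j=0}^{p-1}\big(1-(1+\delta^{1/p}e^{2\pi ij/p})z\big).
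\]
By Jensen's formula, the mean of $\log|a_\delta|^2$ over the unit circle is zero for $\delta=0$, and at least $2\log(1+\delta^{1/p})$ for $\delta>0$. Hence
\[
 \int_{\cF}(f_0-f_\delta)\,d\omega\ge4\pi\log(1+\delta^{1/p})-O(\delta).
\]
Since $p\ge2$, the right-hand side is at least a constant times $N^{-1/(2p)}$ for large $N$. The two-point argument of Section~\ref{sec:example} completes the proof. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem[Barnett et~al.(2009)]{Barnett:2009}
Barnett, L., Barrett, A.~B., and Seth, A.~K. (2009). Granger causality and transfer entropy are equivalent for Gaussian variables. \emph{Phys. Rev. Lett.}, 103:238701.

\bibitem[Barnett and Seth(2011)]{Barnett:2011}
Barnett, L. and Seth, A.~K. (2011). Behaviour of Granger causality under filtering: Theoretical invariance and practical application. \emph{J. Neurosci. Methods}, 201(2):404--419.

\bibitem[Barnett and Seth(2015)]{Barnett:2015}
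Barnett, L. and Seth, A.~K. (2015). Granger causality for state-space models. \emph{Phys. Rev. E}, 91(4):040101(R).

\bibitem[Boucheron et~al.(2013)]{BLM:2013}
Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration Inequalities}. Oxford University Press.

\bibitem[Davidson and Szarek(2001)]{Davidson:2001}
Davidson, K.~R. and Szarek, S.~J. (2001). Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~1, pages 317--366. North-Holland.

\bibitem[Davies(1977)]{Davies:1977}
Davies, R.~B. (1977). Hypothesis testing when a nuisance parameter is present only under the alternative. \emph{Biometrika}, 64(2):247--254.

\bibitem[Dufour(2006)]{Dufour:2006}
Dufour, J.-M. (2006). Monte Carlo tests with nuisance parameters: A general approach to finite-sample inference and nonstandard asymptotics. \emph{J. Econometrics}, 133(2):443--477.

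\bibitem[Dufour and Taamouti(2010)]{Dufour:2010}
Dufour, J.-M. and Taamouti, A. (2010). Short and long run causality measures: Theory and inference. \emph{J. Econometrics}, 154(1):42--58.

\bibitem[Geweke(1982)]{Geweke:1982}
Geweke, J. (1982). Measurement of linear dependence and feedback between multiple time series. \emph{J. Am. Stat. Assoc.}, 77(378):304--313.

\bibitem[Geweke(1984)]{Geweke:1984}
Geweke, J. (1984). Measures of conditional linear dependence and feedback between time series. \emph{J. Am. Stat. Assoc.}, 79(388):907--915.

\bibitem[Ghai et~al.(2020)]{Ghai:2020}
Ghai, U., Lee, H., Singh, K., Zhang, C., and Zhang, Y. (2020). No-regret prediction in marginally stable systems. In \emph{Conference on Learning Theory}.

\bibitem[Goldberg and Jerrum(1995)]{Goldberg:1995}
Goldberg, P.~W. and Jerrum, M.~R. (1995). Bounding the Vapnik-Chervonenkis dimension of concept classes parameterized by real numbers. \emph{Mach. Learn.}, 18:131--148.

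\bibitem[Gutknecht and Barnett(2019)]{GB:2019}
Gutknecht, A.~J. and Barnett, L. (2019). Sampling distribution for single-regression Granger causality estimators. arXiv:1911.09625. Published in \emph{Biometrika}, 110(4), 2023.

\bibitem[Hannan(1980)]{Hannan:1980}
Hannan, E.~J. (1980). The estimation of the order of an ARMA process. \emph{Ann. Statist.}, 8(5):1071--1081.

\bibitem[Hannan and Deistler(2012)]{HD:2012}
Hannan, E.~J. and Deistler, M. (2012). \emph{The Statistical Theory of Linear Systems}. SIAM.

\bibitem[Ibragimov and M\"uller(2010)]{Ibragimov:2010}
Ibragimov, R. and M\"uller, U.~K. (2010). $t$-statistic based correlation and heterogeneity robust inference. \emph{J. Bus. Econ. Stat.}, 28(4):453--468.

\bibitem[Ingster and Suslina(2003)]{Ingster:2003}
Ingster, Y.~I. and Suslina, I.~A. (2003). \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer.

\bibitem[Kontoyiannis and Skoularidou(2016)]{Kontoyiannis:2016}
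Kontoyiannis, I. and Skoularidou, M. (2016). Estimating the directed information and testing for causality. \emph{IEEE Trans. Inf. Theory}, 62(11):6053--6067.

\bibitem[Mahler(1960)]{Mahler:1960}
Mahler, K. (1960). An application of Jensen's formula to polynomials. \emph{Mathematika}, 7:98--100.

\bibitem[Ostrovskii(2024)]{Ostrovskii:2024}
Ostrovskii, D.~M. (2024). Near-optimal and tractable estimation under shift-invariance. arXiv preprint.

\bibitem[Simchowitz et~al.(2018)]{Simchowitz:2018}
Simchowitz, M., Mania, H., Tu, S., Jordan, M.~I., and Recht, B. (2018). Learning without mixing: Towards a sharp analysis of linear system identification. In \emph{Conference on Learning Theory}.

\bibitem[Solo(2016)]{Solo:2016}
Solo, V. (2016). State-space analysis of Granger-Geweke causality measures with application to fMRI. \emph{Neural Comput.}, 28(5):914--949.

\bibitem[Stokes and Purdon(2017)]{Stokes:2017}
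Stokes, P.~A. and Purdon, P.~L. (2017). A study of problems encountered in Granger causality analysis from a neuroscience perspective. \emph{Proc. Natl. Acad. Sci. USA}, 114(34):E7063--E7072.

\bibitem[Tsiamis and Pappas(2023)]{Tsiamis:2023}
Tsiamis, A. and Pappas, G.~J. (2023). Online learning of the Kalman filter with logarithmic regret. \emph{IEEE Trans. Autom. Control}, 68(5):2774--2789.

\bibitem[Warren(1968)]{Warren:1968}
Warren, H.~E. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Am. Math. Soc.}, 133:167--178.

\bibitem[Zheng and Lamperski(2025)]{Zheng:2025}
Zheng, Y. and Lamperski, A. (2025). Non-asymptotic error bounds for causally conditioned directed information rates of Gaussian sequences. arXiv:2512.06238.

\end{thebibliography}

\end{document}
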